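\documentclass[12pt]{article}
\title{Power functions and polynomial boundedness\\ in $C$-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ldq}{\operatorname{ld}_{\Qq}}
\newcommand{\ldl}{\operatorname{ld}_{\Lambda}}
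\newcommand{\alg}{\mathrm{alg}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}
\maketitle

\begin{abstract}
We construct a $C$-minimal field that is not polynomially bounded, answering a question of Cubides Kovacsics and Delon. It is a Hahn field with a power function $x^\lambda$, where $\lambda$ exceeds every integer. Its residue field is a strongly minimal field with a non-algebraic definable automorphism of the multiplicative group, which we also construct. In the other direction, we show that the exponent of a definable germ in any $C$-minimal field is rational or transcendental. Consequently, polynomial boundedness holds whenever the value group has finite rational rank.
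\end{abstract}

\section{Introduction}
The growth of definable functions is one of the first things to understand in a tame expansion of a field. In an o-minimal expansion of the real field, either the exponential is definable or every non-zero germ is asymptotic to some $Cx^r$, by a theorem of Miller \cite{miller}. Over the $p$-adics only the second behavior occurs. Cubides Kovacsics and Delon \cite{cd-p} proved that $P$-minimal fields are polynomially bounded, and Johnson \cite{j-p} obtained asymptotic formulas $Cx^q$, with $q$ rational, on the way to proving generic differentiability.

The corresponding notion for algebraically closed valued fields is $C$-minimality \cite{ms,hm}. A \emph{$C$-minimal field} is an expansion of a non-trivially valued algebraically closed field such that, in every model of its theory, every definable subset of the line is a finite boolean combination of balls. The main examples come from analytic functions \cite{lr}. Such a field $K$ is \emph{polynomially bounded} if for every definable $f:K\to K$ there is $n$ such that $v(f(x))\ge n\,v(x)$ whenever $v(x)$ is sufficiently negative.

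Cubides Kovacsics and Delon proved that $C$-minimal fields with value group $\Qq$ are polynomially bounded \cite{cd-c}. They ask whether this is true of all $C$-minimal fields; see the introduction of \cite{cd-p}. Johnson \cite{j-c} proved it when the residue field carries no extra structure, and showed that a counterexample requires an unexpected definable automorphism of the multiplicative group of the residue field.

In this paper we show that the answer is no.

\subsection{Statement of results}
Let $\lambda$ be an indeterminate, and put $R=\Zz[\lambda]$ and $\Lambda=\Qq(\lambda)$. The first step is to produce the residue field.

\begin{theorem}\label{thm-res}
There are an algebraically closed field $\kk$ of characteristic $0$ and an automorphism $\chi$ of the group $\kk^\times$ such that $(\kk,+,\cdot,\chi)$ is strongly minimal and the graph of $\chi$ is Zariski dense in $\kk^2$.
\end{theorem}

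Let $(\kk,\chi)$ be the structure built in Section~\ref{sec-res}, and fix a transcendental $c\in\kk$. Order the field $\Lambda$ in any way, and let $\Gamma$ be a non-zero ordered $\Lambda$-vector space. Each non-zero element of the Hahn field $K=\kk((t^\Gamma))$ is uniquely $x=at^\gamma(1+\epsilon)$ with $a\in\kk^\times$ and $v(\epsilon)>0$. Define
\[
x^\lambda=\chi(a)\,t^{\lambda\gamma}\sum_{j\ge0}\binom{c}{j}\epsilon^j .
\]

\begin{theorem}\label{thm-main}
The valued field $K$, expanded by $x\mapsto x^\lambda$, is $C$-minimal. If $\Lambda$ is ordered so that $\lambda>\Zz$, then it is not polynomially bounded.
\end{theorem}

The second sentence is immediate from $v(x^\lambda)=\lambda v(x)$. The theorem says that every transcendental exponent occurs in a $C$-minimal field. No algebraic irrational exponent does:

\begin{theorem}\label{thm-exp}
Let $K$ be a $C$-minimal field of any characteristic, with value group $\Gamma$, and let $f:K^\times\to K^\times$ be definable. There are $\gamma_0\in\Gamma$ and a definable endomorphism $\rho$ of $\Gamma$ such that
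\[
v(f(x))=\rho(v(x))+\gamma_0
\]
for all $x$ near $0$, and $\rho$ is either rational or transcendental over $\Qq$. In particular, if $\Gamma$ has finite rational rank, then $K$ is polynomially bounded.
\end{theorem}

The last sentence extends the theorem of \cite{cd-c}. Our counterexample has residue characteristic $0$. We do not settle whether there is one of residue characteristic $p$; compare the obstruction to bad fields in \cite{wagner}.

\subsection{The proofs}
One step in the proof of Theorem~\ref{thm-exp} draws on the method by which Johnson \cite[\S\S4--5]{j-p} determines the exponent of a $P$-minimal germ. One passes to the limit of a rescaled function, and then computes one long step in two ways, directly and by telescoping over short steps. The result is an arithmetic constraint on the exponent. In Section~\ref{sec-limits} we telescope multiplicatively, with roots of unity as the steps, to show that $v(f(x))$ depends only on $v(x)$ near $0$. The constraint in our setting is that any polynomial satisfied by the exponent has a root modulo almost every prime. This proves Theorem~\ref{thm-exp}. The quotients $f(ax)/f(x)$ go back to Miller \cite{miller}, and their link with the residue field is due to Johnson \cite{j-c}; the new point in that section is the transcendence statement.

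The constraint leaves room for an exponent that acts on the roots of unity as a transcendental element of $\hat\Zz$. The rest of the paper shows that there is no further obstruction.

In Sections~\ref{sec-pow}--\ref{sec-res} we build $\kk$ by Hrushovski's method \cite{hru}, using Zilber's predimension for raising to powers \cite{z-pow}. The notion of a code and the outline of the collapse follow the constructions of bad fields \cite{poizat,bhmw,ch}. We obtain the counting lemmas by compactness, which avoids the difference sequences used there.

In Section~\ref{sec-val} we lift $\chi$ to $K$ by a back-and-forth argument, in the style of \cite{dmm}, over the analytic theory of Cluckers and Lipshitz \cite{cl}. The Jacobian condition needed for the lifting comes from the differential method of Ax \cite{ax}, used as in Kirby \cite{kirby-ecl}.

\subsection{Conventions}
Definable sets may use parameters. In a valued field, $\Oo$, $\mm$, $k$, $\Gamma$ denote the valuation ring, its maximal ideal, the residue field and the value group, and $\rv:K^\times\to\RV=K^\times/(1+\mm)$ is the quotient map.

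After Section~\ref{sec-limits}, all fields have characteristic $0$, and $\mu$ is the group of roots of unity. A \emph{variety} is an irreducible closed subset of some $\Gm^n$. Tori are connected. We write $X^{\alg}$ for the algebraic closure of the field generated by $X$, and reserve $\acl$ for the model-theoretic closure. Tuples are finite unless we say otherwise. An asterisk marks an ultraproduct: $x^*$ comes from $(x_i)$ and $N^*$ from $(N_i)$.

\section{Rescaling limits}\label{sec-limits}
Let $K$ be any $C$-minimal field. The induced structure on $k$ is strongly minimal and that on $\Gamma$ is o-minimal \cite{hm}. So a definable map from a subset of $k$ to $\Gamma$ has finite image.

Say that a property holds \emph{near $0$} if it holds on a punctured neighborhood of $0$. Every definable property holds near $0$ or fails near $0$. Call the sets $x(1+\mm)$ \emph{classes} and the sets $v^{-1}(\gamma)$ \emph{spheres}. A definable set that meets infinitely many classes in a sphere contains all but finitely many of them.

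\begin{lemma}\label{near0}
\begin{enumerate}
\item A definable map $K^\times\to k$ is constant near $0$.
\item Let $\phi$ be a definable map from $K^\times$ to $\Gamma$ or $\RV$. Suppose that for each root of unity $\zeta$ we have $\phi(\zeta x)=\phi(x)$ near $0$. Then near $0$, $\phi(x)$ depends only on $v(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise each fiber avoids a neighborhood of $0$. Taking the supremum of $v$ on each non-empty fiber gives a definable map from a subset of $k$ to $\Gamma$ with unbounded image.

(2) Take $x$ in an elementary extension with $v(x)>\Gamma$. The fiber of $\phi$ through $x$ contains every $\zeta x$, so it contains all but finitely many classes of the sphere through $x$. This is a first-order property of $x$, so it holds near $0$. Two such fibers in the same sphere must meet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exp}]
Put $f_a(x)=f(ax)/f(x)$. Let $\zeta$ be a root of unity of order $r$. The sign of $v(f_\zeta(x))$ is constant near $0$, and the product
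\[
f_\zeta(x)\,f_\zeta(\zeta x)\cdots f_\zeta(\zeta^{r-1}x)
\]
telescopes to $1$. So $v(f_\zeta(x))=0$ near $0$. By Lemma~\ref{near0}(2), there is a definable $g$ with $v(f(x))=g(v(x))$ near $0$.

For $a\in\Oo^\times$, the residue of $f_a(x)$ therefore has a constant value $\chi_f(a)\in k^\times$ near $0$. We claim that if $\chi_f$ is trivial, then $g$ is eventually constant. Indeed, near $0$ the element $\rv(f(x))$ then depends only on $v(x)$, by Lemma~\ref{near0}(2). If $g$ were eventually strictly monotone, the union of the classes of $f(x)$, for $x$ near $0$, would meet infinitely many spheres in exactly one class. No boolean combination of balls does this.

For any $a\in K^\times$, the functions $f(ax)$ and $f(x)$ have the same character, so $\chi_{f_a}$ is trivial. By the claim and Lemma~\ref{near0}(1), $\rv(f_a(x))$ has a constant value $e(a)$ near $0$. Since $f_{ab}(x)=f_a(bx)f_b(x)$, the map $e:K^\times\to\RV$ is a definable homomorphism. It induces an endomorphism $\rho$ of $\Gamma$, with $g(\gamma+\eta)-g(\gamma)=\rho(\eta)$ for each $\eta$ and all large $\gamma$. By o-minimality, $g-\rho$ is eventually constant. This gives the displayed formula.

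The group $e(1+\mm)\subseteq k^\times$ is definable and divisible, so it is trivial or all of $k^\times$. In the second case the kernel of $e$ meets every class in $\Oo^\times$, hence contains $\Oo^\times$, which is absurd. So $e$ induces an endomorphism of $\RV$, which we also call $e$.

Suppose $\rho$ is algebraic. Non-zero definable endomorphisms of $\Gamma$ are injective, so $P(\rho)=0$ for some irreducible $P\in\Zz[X]$. Then $P(e)$ maps $\RV$ into $k^\times$. By Lemma~\ref{near0}(1) it is constant near $0$, so it is trivial. Looking at the action of $e$ on the $q$th roots of unity in $k$, we see that $P$ has a root modulo every prime $q\ne\operatorname{char}k$. By the Chebotarev density theorem $P$ is linear, so $\rho$ is rational.

If $\Gamma$ has finite rational rank, then every $\rho$ is algebraic. A definable function is zero near infinity or non-zero near infinity, so we conclude by substituting $1/x$ for $x$.
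\end{proof}

\section{Powered groups}\label{sec-pow}
\subsection{Subvarieties of tori}
We use three known results. The first is the weak form of the conjecture on intersections with tori.

\begin{fact}[{\cite{z-cit,poizat}}]\label{cit}
For every constructible family of varieties $W_b\subseteq\Gm^n$, there is a finite set of non-trivial characters of $\Gm^n$ with the following property. If $gT$ is a coset of a subtorus and $Z$ is a component of $W_b\cap gT$ with $\dim Z>\dim W_b+\dim T-n$, then one of these characters is constant on $Z$.
\end{fact}

\begin{fact}[{\cite{laurent}}]\label{laurent}
A variety with a Zariski dense set of torsion points is a coset of a subtorus by a torsion point.
\end{fact}

A variety $W$ is \emph{Kummer-generic} if its preimage under the $m$th power map is irreducible for every $m$. Such a $W$ lies in no coset of a proper subtorus.

\begin{fact}[{\cite{hils,bgh}}]\label{kummer}
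If $W$ lies in no coset of a proper subtorus, then for some $m$, all components of the preimage of $W$ under the $m$th power map are Kummer-generic. Kummer-genericity is a constructible condition in families.
\end{fact}

Let $C\subseteq F$ be algebraically closed fields and let $x$ be a tuple in $F^\times$. The \emph{defect} $\df(x/C)$ is the rank of $x$ in $F^\times/C^\times$ minus $\td(x/C)$. It cannot decrease when $x$ is extended. A subgroup of $F^\times$ is \emph{free over $C$} if all its tuples have defect $0$.

\begin{lemma}\label{transfer}
In any ultraproduct, $\df(x^*/C^*)\le\df(x_i/C_i)$ for almost all $i$. In particular, freeness passes to ultraproducts.
\end{lemma}
\begin{proof}
We may assume that $x^*$ is multiplicatively independent over $C^*$, of length $n$. Let $W$ be its locus over $C^*$. For almost all $i$, the tuple $x_i$ lies on a variety $W_i$ over $C_i$ of the same dimension, in a fixed family. Let $g_iT_i$ be the smallest coset of a subtorus that is defined over $C_i$ and contains $x_i$. Let $Z_i$ be a component of $W_i\cap g_iT_i$ through $x_i$.

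No non-trivial character takes a value in $C^*$ at $x^*$. So by Fact~\ref{cit}, for almost all $i$,
\[
\td(x_i/C_i)\le\dim Z_i\le\dim W+\dim T_i-n .
\]
This says that $\df(x_i/C_i)\ge n-\dim W$.
\end{proof}

\subsection{The predimension}
Enumerate the non-zero elements of $R$ as $P_1=\lambda,P_2,\ldots$. For each prime $p$, let $j\le p$ be largest such that $P_1\cdots P_j$ takes a non-zero value on $\mathbb{F}_p$. Choose a transcendental $\theta_p\in\Zz_p$ at which this product is a unit. Let $\lambda$ act on $\mu$ as $\theta=(\theta_p)\in\hat\Zz^\times$. Then every non-zero element of $R$ acts on $\mu$ surjectively and with finite kernel.

\begin{definition}
A \emph{powered group} is a subgroup $N\supseteq\mu$ of the multiplicative group of an algebraically closed field, with an $R$-module structure $y\mapsto y^P$ extending that of $\mu$, such that $N/\mu$ is a $\Lambda$-vector space. Put $F_N=N^{\alg}$. The group $N$ is \emph{full} if $N=F_N^\times$. An \emph{isomorphism} is an $R$-linear bijection induced by an isomorphism of fields.
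\end{definition}

Ultraproducts of powered groups are powered groups. The group $V_N=\Hom(\Qq,N)$ is a $\Lambda$-vector space. Evaluation at $1$ is an $R$-linear surjection $\exp:V_N\to N$ whose kernel lies in $V_\mu$. We call a preimage of $y$ a \emph{logarithm} of $y$.

For $X\subseteq N$, let $[X]$ and $\gen X$ be the preimages in $N$ of the $\Qq$-span and the $\Lambda$-span of $X$ in $N/\mu$. Write $\ldq$ and $\ldl$ for linear dimension in $N/\mu$, and put
\[
\delta(x/X)=\ldl(x/X)+\td(x/X)-\ldq(x/X).
\]
This depends only on $[X]$ and $[Xx]$. It is additive in $x$, and it equals $\delta(x/X_0)$ for all sufficiently large finite $X_0\subseteq X$. If $X\subseteq X'$ and $y$ spans $[Xx]\cap[X']$ over $X$, then
\begin{equation}\label{sub}
\delta(x/X')\le\delta(x/Xy)=\delta(x/X)-\delta(y/X).
\end{equation}
Say that $X$ is \emph{strong} in $N$, written $X\le N$, if $\delta(x/X)\ge0$ for all tuples $x$ in $N$. By (\ref{sub}), this relation is transitive. Let $\Cc$ be the class of powered groups $N$ with $\mu\le N$. In such a group every finite set lies in a finite strong set, found by minimizing $\delta(x/\mu)$.

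\begin{lemma}\label{basic}
Let $X\le N$.
\begin{enumerate}
\item If $\delta(x/X)=0$, then $Xx\le N$.
\item We have $\gen X\le N$, and $\td(z/X)=\ldq(z/X)$ for all $z$ in $\gen X$.
\item Suppose $X=B$ is a powered subgroup, and let $D=N\cap F_B^\times$. Then $D\le N$, and the map $\Lambda\otimes_\Qq(D/B)\to N/B$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is additivity. For $z$ in $\gen X$ we have $\delta(z/X)=\td(z/X)-\ldq(z/X)\le0$. For $y$ in $D$ we have $\delta(y/B)=\ldl(y/B)-\ldq(y/B)\le0$. Both quantities must vanish, and we apply (1).
\end{proof}

\begin{lemma}\label{unique}
Let $B$ be a powered subgroup of $N$, let $\xi$ be a possibly infinite tuple in $V_N$, and let $X=B\cdot\exp(\Qq\xi)$. If $X\le N$, then $\gen X$ is determined up to isomorphism over $B$ by the $\Lambda$-linear relations of $\xi$ over $V_B$, together with the algebraic relations of the elements $\exp(\xi_j/m)$ over $B$.
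\end{lemma}
\begin{proof}
The linear relations determine $\gen X$ as an $R$-module. As a group, $\gen X$ is the product of $X$ and a $\Qq$-vector space. By Lemma~\ref{basic}(2), a basis of that space is algebraically independent over $X$. So the module isomorphism is induced by an isomorphism of fields.
\end{proof}

Let $B$ be a strong powered subgroup of a full group. Iterating $B\mapsto\gen{F_B^\times}$ gives the smallest full subgroup containing $B$, its \emph{hull}. The hull is strong by Lemma~\ref{basic}. It is determined up to isomorphism by $B$: at each step, apply Lemma~\ref{unique} to a $\Qq$-basis of $\Hom(\Qq,F_B^\times)$ over $V_B$, which is $\Lambda$-independent over $V_B$ by Lemma~\ref{basic}(3).

\begin{construction}\label{build}
Let $B$ be a powered group and $S$ a $\Lambda$-vector space. Suppose that a $\Qq$-subspace $S_0\subseteq S$ is embedded in the multiplicative group of a field containing $B$, and meets $B$ trivially. Send a $\Qq$-basis of a complement of $S_0$ to new independent transcendentals, with compatible roots. This makes $B\times S$ a powered group in which $\td(z/BS_0)=\ldq(z/BS_0)$ for all $z$. In particular $BS_0$ is strong. By (\ref{sub}), $B$ is strong as soon as $\delta(y/B)\ge0$ for all $y$ in $S_0$.

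For example, write $F_B^\times=B\times D$, and take $S_0=D$ and $S=(\Lambda\otimes_\Qq D)\oplus E$ for any $\Lambda$-vector space $E$. We call the result a \emph{free step} from $B$. It is free over $F_B$, and $B$ is strong in it. The union of $\omega$ successive free steps is full.
\end{construction}

\begin{lemma}\label{ultra}
If $B_i\le N_i$ are powered groups, then $B^*\le N^*$. The class $\Cc$ is closed under ultraproducts.
\end{lemma}
\begin{proof}
Put $C_i=F_{B_i}$ and $D_i=N_i\cap C_i^\times$. Up to $\Qq$-span over $B^*$, any tuple in $N^*$ has the form $y^*z^*$, where $y^*$ lies in $D^*$ and $z^*$ is multiplicatively independent over $C^*$.

By Lemma~\ref{basic}(3), an $R$-linear relation among the $y_i$ over $B_i$ holds separately for the coefficient of each power of $\lambda$. So $\ldl(y^*/B^*)=\ldq(y^*/B^*)$, and $\delta(y^*/B^*)\ge0$. By Lemma~\ref{transfer}, for almost all $i$,
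\begin{align*}
\delta(z^*/B^*y^*)&\ge\ldl(z^*/D^*)-\df(z^*/C^*)\\
&\ge\ldl(z_i/D_i)-\df(z_i/C_i)=\delta(z_i/D_i)\ge0 .
\end{align*}
This proves the first claim.

The locus over $\Qq^{\alg}$ of a tuple in $\mu^*$ has a dense set of torsion points. So $\mu^*$ is free over $\Qq^{\alg}$, by Fact~\ref{laurent}, and hence $\mu\le\mu^*$. The second claim follows by transitivity.
\end{proof}

\section{Codes}\label{sec-codes}
Let $L\subseteq\Lambda^n$ be a subspace of dimension $\ell$, and put $G_L(N)=\exp(L\otimes_\Lambda V_N)\subseteq N^n$. If the columns of a matrix $H$ over $R$ form a basis of $L$, then $G_L(N)=\{u^H:u\in N^\ell\}$. So $G_L$ commutes with ultraproducts. For a powered subgroup $B$ we have $G_L(N)\cap B^n=G_L(B)$.

For a subtorus $T$, let $T_\Lambda\subseteq\Lambda^n$ be the span of its cocharacters. For a variety $Z$, let $T$ be the smallest subtorus with a coset containing $Z$, and put
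\[
\delta_L(Z)=\dim(L\cap T_\Lambda)+\dim Z-\dim T .
\]

\begin{definition}
A \emph{code} consists of a subspace $L\subseteq\Lambda^n$ of dimension $\ell\ge1$ and a family of sets $U\subseteq\Gm^n$, called its \emph{instances}. The family must be constructible over $\Qq$ and closed under translation, and we require the following.
\begin{enumerate}
\item $L\cap\Qq^n=0$, and $L$ lies in no rational hyperplane.
\item Each $U$ is open and dense in a Kummer-generic variety $W$ of dimension $n-\ell$.
\item If $Z\subsetneq W$ is a variety of positive dimension meeting $U$, then $\delta_L(Z)<0$.
\end{enumerate}
A \emph{solution} of $U$ in $N$ is a point of $U\cap G_L(N)$. The instance is \emph{over $B$} if its parameter lies in $F_B$.
\end{definition}

There are countably many codes. We always write $W$ for the closure of $U$, and we use $n',L',U',W'$ for a second code. Translating an instance by a point of $G_L(N)$ does not change its number of solutions in $N$.

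A coset $Z$ of a subtorus has $\delta_L(Z)\ge0$. Hence
\begin{equation}\label{nocoset}
\text{no positive-dimensional coset contained in $W$ meets $U$.}
\end{equation}
In particular, $W$ has finite stabilizer.

\begin{lemma}\label{cost}
Let $x$ be a solution of $U$ in $N$. Let $X\subseteq N$, and let $b$ be a tuple of field elements such that $W$ is defined over $(Xb)^{\alg}$. Then
\[
\ldl(x/X)+\td(x/Xb)-\ldq(x/X)\le0 .
\]
If equality holds, then either $x$ lies in $[X]$, or $x$ is generic in $W$ over $Xb$ and $\ldl(x/X)=\ell$.
\end{lemma}
\begin{proof}
Let $T'$ be the subtorus cut out by the $\Qq$-linear relations of $x$ over $X$. Then $\ldq(x/X)=\dim T'$ and $\ldl(x/X)\le\dim(L\cap T'_\Lambda)$. Let $Z$ be the locus of $x$ over $(Xb)^{\alg}$. It lies in a coset of $T'$. The quantity $\dim(L\cap T_\Lambda)-\dim T$ cannot increase as $T$ grows, so our expression is at most $\delta_L(Z)$.

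This settles the case $\dim Z>0$, because $\delta_L(W)=0$. If $Z$ is a point, the expression is at most $\dim(L\cap T'_\Lambda)-\dim T'$. Since $L\cap\Qq^n=0$, this is negative unless $T'$ is trivial.
\end{proof}

Suppose that $B\le N$ is a powered subgroup and $W$ is defined over $F_B$. By Lemma~\ref{cost}, every solution $x\notin B^n$ is generic in $W$ over $B$, with $\ldl(x/B)=\ell$ and $\delta(x/B)=0$. We call it a \emph{generic solution} over $B$.

\begin{lemma}\label{generic}
Let $B\le N$ be full, and let $x$ be a generic solution over $B$.
\begin{enumerate}
\item $\gen{Bx}$ is strong, and is determined over $B$, together with $x$, by $L$ and $W$.
\item If $y$ lies in $\gen{Bx}$ but not in $B$, and $\delta(y/B)=0$, then $\gen{By}=\gen{Bx}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a logarithm $\xi\in L\otimes V_N$ of $x$. Its linear relations over $V_B$ are exactly those defining $L$. Each $\exp(\xi/m)$ is generic in the preimage of $W$, which is irreducible. Apply Lemmas~\ref{basic} and \ref{unique}.

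(2) The set $By$ is strong and $\ldl(x/By)<\ell$. By Lemma~\ref{cost}, $x$ lies in $[By]$.
\end{proof}

For an instance $U$ over a full group $B$, we can adjoin a generic solution. Apply Construction~\ref{build} with $S$ the dual of $L$, and with $S_0$ the $\Qq$-span of the $n$ coordinate functions. Embed $S_0$ using a generic point $x$ of $W$ and compatible roots. Call the result $B[U]$. For $y$ in $S_0$ we have $\delta(y/B)=-\delta(x/By)\ge0$ by Lemma~\ref{cost}, so $B\le B[U]$.

\begin{lemma}\label{coded}
Let $B\le N$ be full. Let $y$ be a tuple, not in $B$, with $\delta(y/B)=0$. Suppose that $\delta(z/B)>0$ whenever $B\subsetneq[Bz]\subsetneq[By]$. Then $[By]=[Bx]$ for a generic solution $x$ of some instance over $B$.
\end{lemma}
\begin{proof}
Take $y$ to be $\Qq$-independent over $B$, of length $n$. Project a logarithm of $y$ to a $\Lambda$-complement of $V_B$, getting $\xi$. Let $L$ be cut out by the linear relations of $\xi$. It has dimension $\ell\ge1$ and lies in no rational hyperplane. By Fact~\ref{kummer}, for some $m$ the locus $W$ of $x=\exp(\xi/m)$ over $F_B$ is Kummer-generic. We have $x\in G_L(N)$ and $\dim W=n-\ell$. As $B$ is full, $\dim W>0$, so $n\ge2$.

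Let $T$ be a proper non-trivial subtorus, with quotient map $\pi$. Then $\delta(\pi x/B)>0$, so
\begin{equation}\label{fiber}
\dim(L\cap T_\Lambda)+\td(x/B,\pi x)-\dim T=\delta(x/B,\pi x)<0 .
\end{equation}
Taking $\dim T=1$ shows that $L\cap\Qq^n=0$.

By Fact~\ref{kummer}, $W=W_{b_0}$ for a family over $\Qq$ of Kummer-generic varieties of dimension $n-\ell$, with $b_0$ in $F_B$. The field type of $(b_0,x)$ is generated by a decreasing sequence of formulas $\phi_i(b,z)$ whose non-empty fibers are open and dense in $W_b$. It suffices to show that condition (3) holds for some $\phi_i$, since we can then add all translates.

Otherwise, for each $i$ there are an algebraically closed field $C_i$, a parameter $b_i$ in $C_i$, and a point $z_i$ with $\phi_i(b_i,z_i)$, whose locus $Z_i$ over $C_i$ satisfies $0<\dim Z_i<n-\ell$ and $\delta_L(Z_i)\ge0$. In a non-principal ultraproduct, $(b^*,z^*)$ has the field type of $(b_0,x)$. Let $T_i$ and $T$ be the subtori cut out by the multiplicative relations of $z_i$ over $C_i$ and of $z^*$ over $C^*$. For almost all $i$ we have $T_i\subseteq T$, and Lemma~\ref{transfer} gives
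\[
0\le\delta_L(Z_i)\le\dim(L\cap (T_i)_\Lambda)-\df(z^*/C^*).
\]
The torus $T$ is non-trivial because $\dim Z_i>0$. If $T$ is proper, then $\td(z^*/C^*)\le\td(z^*/b^*,\pi z^*)=\td(x/B,\pi x)$, and we contradict (\ref{fiber}). If $T=\Gm^n$, then $\df(z^*/C^*)\ge\ell$, which forces $L\subseteq(T_i)_\Lambda$. So $T_i=\Gm^n$, and $\delta_L(Z_i)=\ell+\dim Z_i-n<0$. This is again a contradiction.
\end{proof}

\section{Bounding the number of solutions}\label{sec-bounds}
We prove four bounds, each by passing from a sequence of counterexamples to a non-principal ultraproduct over $\Nn$. We name all the groups and fields involved by predicates. The ultraproduct is $\aleph_1$-saturated. So an infinite definable set is uncountable, and a definable set covered by countably many definable sets is covered by finitely many.

\begin{lemma}\label{infinite}
Let $N^*$ be such an ultraproduct of groups in $\Cc$. Let $U$ be an instance, with parameter $b$, that has infinitely many solutions in $N^*$.
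\begin{enumerate}
\item Every infinite definable set of solutions is Zariski dense in $W$.
\item Let $B\le N^*$ be a definable powered subgroup. Either $We^{-1}$ is defined over $F_B$ for some solution $e$, or there are solutions $e_1,e_2,\ldots$ with each $e_j$ generic in $W$ over $Bbe_{<j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X\le N^*$, let $b'\supseteq b$ be a finite tuple, and let $e_1,e_2,\ldots$ be solutions with $e_j$ not in $[Xe_{<j}]$. Add up the expressions of Lemma~\ref{cost} for $e_j$ over $Xe_{<j}$ and $b'$, for $j\le r$. The sum is at least $\delta(e_{\le r}/X)-|b'|\ge-|b'|$. So all but finitely many $e_j$ are generic in $W$ over $Xb'e_{<j}$.

For (1), take $X=\mu$, which is strong by Lemma~\ref{ultra}. The sets $[e_{<j}]$ are countable, so the sequence can be chosen inside the given set. As $b'$ is arbitrary, that set is dense.

For (2), take $X=B$. If there is no such sequence, then the solutions lie in countably many cosets of $B^n$, hence in finitely many. Some coset $eB^n$, with $e$ a solution, contains infinitely many. By (1), $We^{-1}$ has a dense set of points in $B^n$, so it is defined over $F_B$.
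\end{proof}

\begin{lemma}\label{bound1}
For each code there is a number $\nu_1$ with the following property. If $N\in\Cc$ is free over an algebraically closed field $C$, and an instance has more than $\nu_1$ solutions in $N$, then they all lie in one coset of $(C^\times)^n$.
\end{lemma}
\begin{proof}
Otherwise we get $N^*$, free over $C^*$, and an instance $U$ with infinitely many solutions, not all in one coset. By Lemma~\ref{infinite}(1), $W$ is defined over the field generated by a finite tuple $\bar e$ of solutions. By freeness, the locus of any solution over $(C^*\bar e)^{\alg}$ is a coset of a subtorus, of dimension the rank of that solution over $C^*$ and $\bar e$. By (\ref{nocoset}) this rank is $0$. So the solutions lie in countably many cosets of $(C^{*\times})^n$, hence in finitely many.

One of these cosets contains infinitely many solutions. Translating by one of them, we may assume that $W$ is defined over $C^*$, by Lemma~\ref{infinite}(1). Now the locus of any solution over $C^*$ is a point, by (\ref{nocoset}) again. So all solutions lie in $(C^{*\times})^n$, a contradiction.
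\end{proof}

\begin{lemma}\label{bound2}
For each code there is a number $\nu_2$ such that no instance has more than $\nu_2$ solutions in $\mu$.
\end{lemma}
\begin{proof}
Otherwise some instance has uncountably many solutions in $\mu^*$. This group is free over $\Qq^{\alg}$, so by Lemma~\ref{bound1} the solutions lie in a countable coset.
\end{proof}

Let $B\le M$ be full groups in $\Cc$ and let $U$ be an instance over $B$. Put $N=M[U]$, and let $A\cong B[U]$ be the subgroup generated by $B$ and the generic solution. Then $N=MA$, and $F_M$ and $F_A$ are linearly disjoint over $F_B$. For tuples $m$ in $M$ and $a$ in $A$ we have $\delta(ma/A)=\delta(m/B)$, where $ma$ is the coordinatewise product. So $A\le N$.

\begin{lemma}\label{bound3}
For each code $\beta$ there is a number $\nu_3$ with the following property. In the situation above, if an instance $U'$ of $\beta$ has more than $\nu_3$ solutions in $N$, then $W'g^{-1}$ is defined over $F_M$ or over $F_A$, for some $g\in G_{L'}(N)$.
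\end{lemma}
\begin{proof}
Take an ultraproduct of counterexamples. Then $N^*=M^*A^*$ and $A^*\le N^*$, and linear disjointness is preserved. Apply Lemma~\ref{infinite}(2) to $A^*$. The first alternative is an immediate contradiction.

In the second, write $e_j=m_ja_j$ with $m_j\in G_{L'}(M^*)$ and $a_j\in G_{L'}(A^*)$. For large $j$, the variety $W'$ is defined over $(e_{<j})^{\alg}$. So $W'a_j^{-1}$ is the locus of $m_j$ over $(A^*m_{<j})^{\alg}$. By linear disjointness this locus is defined over $(B^*m_{<j})^{\alg}\subseteq F_{M^*}$, again a contradiction.
\end{proof}

\begin{lemma}\label{limit}
Let $U_i$ be instances of one code over full groups $M_i\in\Cc$. Let $N_i=M_i[U_i]$, with generic solution $x_i$. In any ultraproduct, $x^*$ is a generic solution of $U^*$ over $M^*$. If an instance of a code $\beta$ has more than $\nu_1(\beta)$ solutions in $N^*$, then after translation by one of them, they all lie in $[M^*x^*]$.
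\end{lemma}
\begin{proof}
We have $M^*\le N^*$ by Lemma~\ref{ultra}, and $x^*$ is not in $M^*$. So $x^*$ is a generic solution, and it has defect $\ell$ over $F_{M^*}$. Every tuple in $N_i$ has defect at most $\ell$ over $F_{M_i}$. By Lemma~\ref{transfer}, the same holds in $N^*$. Hence $\td(z/M^*x^*)=\ldq(z/M^*x^*)$ for all $z$ in $N^*$. So $N^*$ is free over $C=(M^*x^*)^{\alg}$, and $N^*\cap C^\times=[M^*x^*]$. Apply Lemma~\ref{bound1}.
\end{proof}

\begin{lemma}\label{bound4}
For codes $\alpha,\beta$ and $s\in\Nn$ there is a number $\nu_4(\alpha,\beta,s)$ with the following property. Let $M\in\Cc$ be full, and let $U$ be an instance of $\alpha$ over $M$ with at most $s$ solutions in $M$. If an instance $U'$ of $\beta$ has more than $\nu_4$ solutions in $M[U]$, then they all lie in one coset of $M^{n'}$.
\end{lemma}
\begin{proof}
Take an ultraproduct of counterexamples. By Lemma~\ref{limit}, we may assume that the solutions of $U'$ lie in $[M^*x^*]$. They then lie in countably many cosets of $(M^*)^{n'}$, hence in finitely many. Translating again, we may assume that infinitely many lie in $M^*$, so that $W'$ is defined over $F_{M^*}$. Some solution $y$ does not lie in $M^*$. It is generic over $M^*$, so $x^*$ lies in $\gen{M^*y}$ by Lemma~\ref{generic}(2).

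Let $B\le M^*$ be countable and full, and so large that $U^*$ and $W'$ are defined over $F_B$ and $x^*$ lies in $\gen{By}$. There is a solution $y'$ of $U'$ in $M^*$ outside $B$. By Lemma~\ref{generic}(1), $\gen{By'}\cong\gen{By}$ over $B$. The image of $x^*$ is a solution of $U^*$ in $M^*$ outside $B$. Since $B$ can be enlarged at will, $U^*$ has infinitely many solutions in $M^*$. But it has at most $s$.
\end{proof}

\section{The residue field}\label{sec-res}
\subsection{The collapse}
Order the codes in type $\omega$. Choose numbers $\nu(\beta)$ recursively, so that $\nu(\beta)$ is at least $\nu_1(\beta)$, $\nu_2(\beta)$, $\nu_3(\beta)$, and $\nu_4(\alpha,\beta,\nu(\alpha))$ for every $\alpha<\beta$.

Let $\Cc_\nu$ be the class of $N\in\Cc$ in which no instance of any code $\beta$ has more than $\nu(\beta)$ solutions. The parameter of the instance may lie in any field extension. By quantifier elimination for algebraically closed fields, it is enough to consider parameters in $F_N$. The class $\Cc_\nu$ is closed under powered subgroups, unions of chains and ultraproducts. It contains $\mu$, by Lemma~\ref{bound2}.

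\begin{lemma}\label{step}
A free step $B'$ from a group $B\in\Cc_\nu$ lies in $\Cc_\nu$.
\end{lemma}
\begin{proof}
Suppose that an instance has more than $\nu$ solutions in $B'=B\times(\Lambda\otimes D)\times E$. By Lemma~\ref{bound1}, after translation they all lie in $(F_B^\times)^n=B^n\times D^n$. The component of a solution in $D^n$ also lies in $L\otimes_\Qq D$, so it lies in $(L\cap\Qq^n)\otimes D=0$. Thus all the solutions lie in $B$, a contradiction.
\end{proof}

\begin{definition}
A full group $M\in\Cc_\nu$ is \emph{complete} if $M[U]\notin\Cc_\nu$ for every instance $U$ over $M$.
\end{definition}

There is an uncountable complete group. To build one, start from $\mu$ with a free step in which $E$ is uncountable. Then form a chain of strong extensions, using free steps to keep the groups full. Consider each instance $U$ that appears $\nu+1$ times, and adjoin a generic solution whenever the result stays in $\Cc_\nu$. Each $U$ is refused at some stage $M'$. If $M$ is the union of the chain, then $M'[U]$ embeds in $M[U]$, so $M[U]\notin\Cc_\nu$.

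Fix such an $M$. Put $\kk=F_M$ and $\chi(a)=a^\lambda$.

\begin{lemma}\label{ultracomplete}
Every ultrapower $M^*$ of $M$ is complete.
\end{lemma}
\begin{proof}
Let $U^*$ be an instance of a code $\alpha$ over $M^*$, coming from instances $U_i$ over $M$. Each $N_i=M[U_i]$ violates the bound for some code $\beta_i$. By Lemma~\ref{bound4} and the choice of $\nu$, we have $\beta_i\le\alpha$: otherwise we could translate the offending solutions into $M$. So $\beta_i$ is a fixed $\beta$ for almost all $i$, and $N^*$ violates the bound for $\beta$. By Lemma~\ref{limit}, so does $\gen{M^*x^*}\cong M^*[U^*]$.
\end{proof}

\begin{lemma}\label{embed}
Let $M'$ be complete, let $B\le M'$ be full, and let $U$ be an instance over $B$ with $A=B[U]\in\Cc_\nu$. Then $A$ embeds strongly in $M'$ over $B$.
\end{lemma}
\begin{proof}
Some instance $U'$ of a code $\beta$ has more than $\nu(\beta)$ solutions in $N=M'[U]=M'A$. By Lemma~\ref{bound3}, we may assume that $W'$ is defined over $F_{M'}$ or over $F_A$.

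Suppose that it is defined over $F_{M'}$. As $M'\in\Cc_\nu$, some solution lies outside $M'$, and it is generic over $M'$. Write it as $ma$ with $m\in G_{L'}(M')$ and $a\in G_{L'}(A)$. Then $W'm^{-1}$ is the locus of $a$ over $F_{M'}$, so it is defined over $F_B$. The other case is symmetric. After a translation, we may therefore assume that $W'$ is defined over $F_B$.

Now let $ma$ be any solution outside $M'$. As before, $W'm^{-1}$ is defined over $F_B$. Since $W'$ has finite stabilizer, $m$ lies in $B$. So every solution lies in $M'$ or in $A$.

Neither group contains all the solutions. Hence there are solutions $y$ in $A$ and $y'$ in $M'$, both outside $B$. By Lemma~\ref{generic}, $A=\gen{By}\cong\gen{By'}\le M'$.
\end{proof}

\subsection{Strong minimality}
Let $M^*$ be any $\aleph_1$-saturated ultrapower of $M$, and let $\kk^*$ be the corresponding field. For a countable full $B\le M^*$, let $\cl(B)$ be the union of all tuples $x$ with $\delta(x/B)=0$.

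Given such an $x$ outside $B$, choose $y$ in $[Bx]$, outside $B$, with $\delta(y/B)=0$ and $\ldq(y/B)$ least. By Lemma~\ref{coded}, we can take $y$ to be a generic solution of an instance over $B$. Let $B_1$ be the hull of $\gen{By}$. Then $\delta(x/B_1)=0$ by (\ref{sub}), and $\ldq(x/B_1)<\ldq(x/B)$. So $x$ is reached after finitely many such steps. At each step there are countably many instances, each with finitely many solutions. Hence $\cl(B)$ is countable.

\begin{proof}[Proof of Theorem~\ref{thm-res}]
We claim that the isomorphisms $B\to B'$ between countable full strong subgroups of $M^*$ form a back-and-forth system. Let $a\in M^*$.

If $a\in\cl(B)$, follow the steps just described. Each step can be copied over $B'$, by Lemmas~\ref{ultracomplete} and \ref{embed} and the uniqueness of hulls.

If $a\notin\cl(B)$, then $\delta(a/B)=1$ and $Ba$ is strong. Choose any $a'\notin\cl(B')$. By Lemma~\ref{unique}, the isomorphism extends to $\gen{Ba}\to\gen{B'a'}$, sending $a$ to $a'$, and then to the hulls. This proves the claim.

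In particular, all elements outside $\cl(B)$ have the same type over $B$. So every definable subset of $\kk^*$ is countable or co-countable. By saturation it is finite or cofinite, and the theory is strongly minimal.

The map $\chi$ is bijective on $\mu$ and on $M/\mu$. For $a\notin\cl(B)$ we have $\delta(a,\chi(a)/B)\ge1$, so $a$ and $\chi(a)$ are algebraically independent over $B$. Thus the graph of $\chi$ is Zariski dense.
\end{proof}

\begin{proposition}\label{acl}
Let $k_0\subseteq\kk^*$ be $\acl$-closed, and put $B=k_0^\times$.
\begin{enumerate}
\item $\delta(y/B)\ge1$ for every tuple $y$ that is not in $B$.
\item If $a\notin k_0$, then every finite subset of $\acl(k_0a)^\times$ lies in a tuple $z$ from $\acl(k_0a)^\times$ with $\delta(z/B)=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
For finite $X\subseteq M^*$, call a tuple $x\supseteq X$ \emph{minimal for $X$} if $\delta(x/\mu)$ is least possible. By (\ref{sub}), a concatenation of minimal tuples is minimal. Let $Y$ be the union of all of them. Then $Y$ is a full strong subgroup, and $\delta(y/Y)\ge1$ for $y$ not in $Y$. By (\ref{sub}), $Y\subseteq\cl(B_0)$, where $B_0$ is the hull of $\gen x$ for one minimal tuple $x$. So $Y$ is countable, and $\cl(Y)=Y$.

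The uncountable strongly minimal structure $\kk^*$ is homogeneous, and $Y$ is invariant under automorphisms fixing $X$. Hence $Y\subseteq\acl(X)$. The elements outside $Y$ realize the non-algebraic type over $Y$. So $Y=\acl(X)^\times$.

For (1), we have $\delta(y/B)=\delta(y/x)$, where $x\subseteq B$ is minimal for a large finite $X\subseteq B$. The tuple $xy$ is not minimal for $X$, so $\delta(y/x)\ge1$.

For (2), choose $x$ in the same way, with the given set inside $\acl(xa)$. Let $z$ be minimal for $xa$ and contain that set. Then $\delta(z/\mu)\le\delta(x/\mu)+1$. By (\ref{sub}) and the minimality of $x$, we get $\delta(z/B)\le1$.
\end{proof}

\subsection{Derivations}
Let $\iota:\Lambda\to\kk$ be the field embedding with $\iota(\lambda)=c$.

\begin{lemma}\label{tangent}
Let $k_0\subseteq\kk^*$ be $\acl$-closed, with $c\in k_0$, and put $B=k_0^\times$. Let $z$ be a tuple that is $\Qq$-independent over $B$, and put $E=(k_0z)^{\alg}$. Let $\Delta$ be the $E$-vector space of derivations $D$ of $E$ over $k_0$ such that
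\[
\sum_j\iota(w_j)\,\frac{Dz_j}{z_j}=0
\]
for every $\Lambda$-linear relation $w$ of $z$ over $B$. Then $\dim\Delta=\delta(z/B)$, and no $z_j$ is killed by all of $\Delta$.
\end{lemma}
\begin{proof}
Counting equations gives $\dim\Delta\ge\delta(z/B)$. Let $C$ be the field of constants of $\Delta$. After a monomial change of coordinates, $z=(z',z'')$, where $z'$ lies in $C$ and $z''$ is multiplicatively independent over $C$.

Take a basis $w^1,\ldots,w^r$ of the $\Lambda$-linear relations of $z''$ over $Bz'$. The forms
\[
\omega_i=\sum_j\iota(w^i_j)\,\frac{dz''_j}{z''_j}\in\Omega_{E/C}
\]
vanish on $\Delta$. They are linearly independent over $E$, by the argument of \cite{ax}. Namely, they are closed, so the Lie derivative along any $D\in\Delta$ kills them. In a minimal linear relation with one coefficient equal to $1$, all the coefficients therefore lie in $C$. This gives a non-trivial $C$-linear relation among the $dz''_j/z''_j$. Expand its coefficients in a $\Qq$-basis and take residues along divisors. This yields a non-trivial monomial in $z''$ that lies in $C$, a contradiction.

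Hence
\[
\delta(z/B)\le\dim\Delta\le\td(E/C)-r\le\delta(z''/Bz').
\]
So $\delta(z'/B)\le0$, and $z'$ is empty by Proposition~\ref{acl}(1). Both claims follow.
\end{proof}

\section{The valued field}\label{sec-val}
\subsection{The analytic structure}
Let $K=\kk((t^\Gamma))$, with $x^\lambda$ as in the introduction. This makes $K^\times$ a powered group, in which $P\in R$ acts on $1+\mm$ by the binomial series with exponent $P(c)$.

Fix $\gamma_0>0$, and embed the ring $\Qq(c)[[\tau]]$ in $K$ by $\tau\mapsto t^{\gamma_0}$. Summation of Hahn series gives $K$ a separated analytic structure over this ring, in the sense of \cite[\S4]{cl}. Let $\mathcal L_{\an}$ be the corresponding language of valued fields with division and analytic functions. It contains the map $\epsilon\mapsto(1+\epsilon)^c$ on $\mm$.

Let $\Kk$ be a $|K|^+$-saturated ultrapower of $K$, in the language $\mathcal L_{\an}\cup\{x^\lambda\}$. Its residue field is an ultrapower $\kk^*$ of $(\kk,\chi)$. ``Small'' will mean of size at most $|K|$, and substructures will be small and contain $K$. For an algebraically closed $\mathcal L_{\an}$-substructure $F$, write $F\{x\}$ for the smallest such substructure containing $F$ and $x$.

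\begin{fact}[{\cite[\S\S4.5 and 5.5]{cl}; see also \cite{lr}}]\label{analytic}
\begin{enumerate}
\item The $\mathcal L_{\an}$-theory of $\Kk$ has quantifier elimination.
\item The algebraic closure of an $\mathcal L_{\an}$-substructure is a substructure. An isomorphism of valued fields between two such closures is an $\mathcal L_{\an}$-isomorphism if it restricts to one between the substructures.
\item Let $F$ be an algebraically closed $\mathcal L_{\an}$-substructure and $x\in\Kk$. The substructure generated by $F$ and $x$ is an immediate extension of $F(x)$. The $\mathcal L_{\an}$-type of $x$ over $F$ is determined by its valued field type over $F$.
\end{enumerate}
\end{fact}

Part (3) comes from the theorem that a term in one variable is piecewise a rational function times a strong unit. We use the fact in the following form.

\begin{lemma}\label{onestep}
Let $f:F\to F'$ be an $\mathcal L_{\an}$-isomorphism of algebraically closed substructures. Suppose that it extends to an isomorphism of valued fields $F(x)\to F'(x')$ with $x\mapsto x'$. Then this extends to an $\mathcal L_{\an}$-isomorphism $F\{x\}\to F'\{x'\}$. The extension can be chosen to induce any prescribed isomorphism of residue fields that extends the one on $F(x)$. The field $F\{x\}$ is an immediate extension of $F(x)^{\alg}$.
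\end{lemma}
\begin{proof}
By (1) and (3), the map extends to the generated substructures, which are immediate over $F(x)$ and $F'(x')$. By (2), any further extension to the algebraic closures, as valued fields, will do. The decomposition group surjects onto the Galois group of the residue field, which gives the freedom claimed.
\end{proof}

\subsection{Lifting the residue field}
A \emph{lift} of an $\acl$-closed set $k_0\subseteq\kk^*$ is a field embedding $s:k_0\to\Oo$ such that $\res(s(a))=a$ and $s(\chi(a))=s(a)^\lambda$ for all $a\ne0$. The inclusion $\kk\subseteq K$ is a lift.

We need a form of Hensel's lemma. Let $H$ be an $n\times\ell$ matrix over $R$, and let $p_1,\ldots,p_\ell\in\Oo[z_1,\ldots,z_n]$. Suppose that $\bar z=\bar u^H$ is a common zero of their reductions $\bar p_i$, where $\bar u\in(\kk^{*\times})^\ell$. Suppose also that the matrix
\begin{equation}\label{jac}
\Bigl(\bar z_j\,\frac{\partial\bar p_i}{\partial z_j}(\bar z)\Bigr)_{i,j}\cdot\iota(H)
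\end{equation}
is invertible. Then there is $u$ with residue $\bar u$ such that all the $p_i$ vanish at $u^H$.

This is a first-order statement, so we check it in $K$. Put $u=\bar u(1+\epsilon)$. The equations become $\Phi(\epsilon)=0$, for a tuple $\Phi$ of power series over $\Oo$ with $\Phi(0)\in\mm^\ell$. The matrix $J=\Phi'(0)$ reduces to (\ref{jac}). So $\epsilon\mapsto\epsilon-J^{-1}\Phi(\epsilon)$ is a strict contraction of the spherically complete space $\mm^\ell$, and it has a fixed point \cite{pc}.

\begin{lemma}\label{lift}
Let $s$ be a lift of a small $\acl$-closed set $k_0\supseteq\kk$. Let $x\in\Oo$ have residue $\bar x\notin k_0$. Then $s$ extends to a lift $\sigma$ of $k_1=\acl(k_0\bar x)$ with $\sigma(\bar x)=x$.
\end{lemma}
\begin{proof}
Let $X\subseteq k_1^\times$ be a finite set containing $\bar x$. By saturation, it suffices to define $\sigma$ on the ring generated by $k_0$, $X$ and $\chi(X)$, so that it has the right residues, $\sigma(\bar x)=x$, and $\sigma(\chi(a))=\sigma(a)^\lambda$ for $a\in X$.

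Put $B=k_0^\times$. Choose a $\Lambda$-complement of $V_B$ in $V_{k_1^\times}$ that contains a logarithm of $\bar x$. By Proposition~\ref{acl}(2), this complement contains a $\Qq$-independent $n$-tuple $\xi$ with the following properties, where $\bar z=\exp\xi$:
\begin{itemize}
\item $\delta(\bar z/B)=1$;
\item $\bar z_1^{\,r}=\bar x$ for some $r\ge1$;
\item every element of $X\cup\chi(X)$ has a logarithm in $V_B+\Zz\xi$.
\end{itemize}
Let $L$ be cut out by the linear relations of $\xi$, and let $H$ be a matrix over $R$ whose $\ell$ columns form a basis of $L$. Then $\bar z=\bar u^H$ for some $\bar u$.

The locus $W$ of $\bar z$ over $k_0$ has codimension $\ell-1$. Choose polynomials $\bar p_1,\ldots,\bar p_{\ell-1}$ over $k_0$ that generate its ideal after inverting a polynomial that is non-zero at $\bar z$. Apply $s$ to their coefficients to get $p_1,\ldots,p_{\ell-1}$, and put $p_\ell=z_1^r-x$.

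The kernel of the first $\ell-1$ rows of (\ref{jac}) is identified, through $\iota(H)$, with the space $\Delta$ of Lemma~\ref{tangent}, with scalars extended to $\kk^*$. This space is a line, and it does not kill $\bar z_1$. So (\ref{jac}) is invertible. We get $z=u^H$, with residue $\bar z$, such that $z_1^r=x$ and $z$ lies on the image of $W$ under $s$.

Thus $s$ extends to a ring homomorphism $\sigma$ on $k_0[\bar z^{\pm1}]$ with $\sigma(\bar z)=z$. Let $a\in X$ have logarithm $\eta+m\cdot\xi$, with $\eta\in V_B$ and $m\in\Zz^n$. Then $\lambda m\cdot\xi=m'\cdot\xi$ for some $m'\in\Zz^n$, by the third property applied to $\chi(a)$. So $(\lambda m-m')H=0$, and hence $(z^m)^\lambda=z^{m'}$. As $s$ is a lift, this gives $\sigma(a)^\lambda=\sigma(\chi(a))$.
\end{proof}

\subsection{Back and forth}
A \emph{good pair} $(F,s)$ consists of an algebraically closed $\mathcal L_{\an}$-substructure $F$ and a map $s$, such that
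\begin{itemize}
\item $F$ is closed under $x^\lambda$;
\item the value group $\Gamma_F$ is a $\Lambda$-subspace;
\item the residue field $k_F$ is $\acl$-closed in $\kk^*$;
\item $s:k_F\to F$ is a lift.
\end{itemize}
An \emph{isomorphism} of good pairs is an $\mathcal L_{\an}$-isomorphism over $K$ that commutes with $x^\lambda$ and with the lifts, and induces an elementary map of $(\kk^*,\chi)$. The field $K$, with the inclusion of $\kk$, is a good pair.

\begin{proposition}\label{extend}
Let $f:(F,s)\to(F',s')$ be an isomorphism of good pairs. Suppose that it extends to an isomorphism of valued fields $F(x)\to F'(x')$ with $x\mapsto x'$. Then this extends to an isomorphism between larger good pairs.
\end{proposition}
\begin{proof}
The map $y\mapsto y^\lambda$ is multiplicative, and on $1+\mm$ it is given by an $\mathcal L_{\an}$-term. So closure under $y^\lambda$, and compatibility with it, need only be checked on a set of elements whose images generate the relevant subgroup of $\RV$. After an affine change of $x$ over $F$, we are in one of three cases.

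\emph{Case 1: $F(x)$ is immediate over $F$.} Then so is $F\{x\}$. Apply Lemma~\ref{onestep} and keep the same lifts.

\emph{Case 2: $v(x)\notin\Gamma_F$.} The values $v(x)$ and $v(x')$ realize corresponding cuts. So $f$ induces an isomorphism of ordered $\Lambda$-vector spaces
\[
\Gamma_F+\Lambda v(x)\to\Gamma_{F'}+\Lambda v(x').
\]
Choose logarithms $\xi$ and $\xi'$ of $x$ and $x'$ in $V_{\Kk^\times}$, and a $\Qq$-basis $\kappa_0=1,\kappa_1,\ldots$ of $\Lambda$. We adjoin the elements $\exp(\kappa_j\xi)$ one at a time. At stage $j$, for each $m$, the elements $\exp(\kappa_j\xi/m)$ and $\exp(\kappa_j\xi'/m)$ have new values, realizing corresponding cuts. By Lemma~\ref{onestep} and compactness, the isomorphism extends so as to match them for all $m$ at once. The residue field does not change, and the value group grows by $\Qq\kappa_jv(x)$.

The union has residue field $k_F$ and value group $\Gamma_F+\Lambda v(x)$. Its image in $\RV$ is generated by $F^\times$ and the $R$-module $\exp(\Lambda\xi)$, on which our map is $R$-linear. Keep the same lifts.

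\emph{Case 3: $v(x)=0$ and the residue $\bar x$ is not in $k_F$.} Then $\bar x'\notin k_{F'}$. By strong minimality, the map of residue fields extends to an elementary map
\[
h:k_1=\acl(k_F\bar x)\to\acl(k_{F'}\bar x')
\]
with $h(\bar x)=\bar x'$. Lemma~\ref{lift} gives lifts $\sigma$ and $\sigma'$ of these two sets, extending $s$ and $s'$, with $\sigma(\bar x)=x$ and $\sigma'(\bar x')=x'$.

Let $(a_j)$ be a transcendence basis of $k_1$ over $k_F$ that begins with $\bar x$. Adjoin the $\sigma(a_j)$ one at a time. Each has residue transcendental over the residue field reached so far, and so does $\sigma'(h(a_j))$. By Lemma~\ref{onestep}, we get an $\mathcal L_{\an}$-isomorphism $g:F_1\to F_1'$ that extends $f$, sends $\sigma(a_j)$ to $\sigma'(h(a_j))$, and induces $h$. The field $F_1$ has residue field $k_1$ and value group $\Gamma_F$, and it contains $\sigma(k_1)$.

The embeddings $g\circ\sigma$ and $\sigma'\circ h$ have the same residues, and they agree on $k_F$ and on the $a_j$. Distinct roots of a polynomial over a lifted field have distinct residues, so they agree on all of $k_1$. The image of $F_1$ in $\RV$ is generated by $F^\times$ and $\sigma(k_1^\times)$. Hence $g$ is an isomorphism of good pairs $(F_1,\sigma)\to(F_1',\sigma')$.
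\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Proposition~\ref{extend} and saturation, the isomorphisms of good pairs form a back-and-forth system. So they are elementary in the language $\mathcal L_{\an}\cup\{x^\lambda\}$. Starting from $K$ and applying the proposition to identity maps, we see that every finite subset of $\Kk$ lies in a good pair $(F,s)$.

By the proposition again, two elements with the same valued field type over $F$ have the same type over $F$ in the full language. By compactness, every $F$-definable subset of $\Kk$ is definable in the valued field language. It is therefore a finite boolean combination of balls. Since $\Kk$ is saturated, the number of balls is bounded in definable families, and the same conclusion holds in every model of the theory. Thus $K$ is $C$-minimal, even in the language $\mathcal L_{\an}\cup\{x^\lambda\}$.

Finally, suppose that $\lambda>\Zz$. Then $v(x^\lambda)=\lambda v(x)<n\,v(x)$ for every $n\in\Nn$ and every $x$ with $v(x)<0$. So $K$ is not polynomially bounded.
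\end{proof}

\end{document}
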